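\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\Ztri}{\mathcal{Z}_{\mathrm{tri}}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\boldsymbol}

\begin{document}

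\title{Multipod in uniform spanning tree and trivalent SLE$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mark $n\ge3$ boundary edges of a simply connected lattice domain, and condition the wired uniform spanning tree so that the branches from the first $n-1$ of them exit through the last one. These branches form a tree with $n$ leaves, the multipod. We prove a local limit theorem for the joint law of its $n-2$ trifurcations, and we identify the scaling limit of the multipod given their exact positions. The limit is built from three-sided radial $\SLE_2$. The results hold for every $n$, on isoradial and doubly periodic lattices, under Carath\'eodory convergence alone. The lattice enters only through the areas of dual faces. Ding, Liu and Wu treated $n=3$; they proved the local limit theorem on the hexagonal lattice and left it open on $\Z^2$. Our starting point is an exact formula for the weight of a trifurcation at a vertex of arbitrary degree.
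\end{abstract}

\tableofcontents

\section{Introduction}

Branches of the planar uniform spanning tree (UST) are loop-erased random walks~\cite{Wil96}, and their scaling limit is $\SLE_2$~\cite{Sch00,LSW04,Zha08}. Systems of disjoint branches are also well understood. Their connection probabilities are expressed by determinants~\cite{Fom01,KW11,KKP20}. Branches between boundary points converge to multiple chordal $\SLE_2$~\cite{Kar20}, and disjoint branches issued near one interior point converge to multi-sided radial $\SLE_2$~\cite{BLLP25}.

Less is known about the points where branches merge. For free boundary conditions, Kenyon~\cite{Ken00} found the limiting law of the point where the paths between three boundary points meet. Kenyon and Wilson~\cite{KW20} computed the local statistics near such a point. Ding, Liu and Wu~\cite{DLW25} studied wired boundary conditions with three marked points. On the hexagonal lattice, they proved a local limit theorem for the meeting point and showed that, given this point, the limiting curves form three-sided radial $\SLE_2$. They also transferred the weak convergence to $\Z^2$. Their exact formula needs vertices of degree three, and the local limit theorem on $\Z^2$ is left open in~\cite[Section~4.6]{DLW25}.

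This article settles that case, and extends both theorems to any number of marked points and to general lattices and domains.

\subsection{Trifurcations and multipod in uniform spanning tree}

\paragraph*{Lattices.}
Let $\Gamma$ be a locally finite graph embedded in $\C$ with straight edges, bounded convex faces, degrees at least three, and conductances $c_e>0$. We assume that it is of one of two kinds.
\begin{itemize}
\item \emph{Isoradial.} Each face is inscribed in a circle of a common radius, centered in that face. The angles of the rhombi spanned by an edge $e$ and its dual $e^*$ are bounded away from $0$ and $\pi$, and $c_e=|e^*|/|e|$.
\item \emph{Periodic.} The weighted graph is invariant under two independent translations, with fundamental domain $F$. For every vertex $u$ and every $p\in\R^2$, regarding edges as vectors,
\begin{equation}\label{eq:balanced}
\sum_{u'\sim u}c_{uu'}(u'-u)=0,\qquad \sum_{e\text{ modulo translations}}c_e\,(p\cdot e)^2=|p|^2\,\mathrm{Area}(F).
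\end{equation}
\end{itemize}
Condition~\eqref{eq:balanced} is a choice of coordinates. By Tutte's theorem on the torus~\cite{GGT06}, every $3$-connected doubly periodic planar network has such an embedding, after its conductances are multiplied by a constant.

Let $u$ be a vertex of $\delta\Gamma$ with neighbors $u_1,\dots,u_d$ in counterclockwise order, and write $c_k=c_{uu_k}$. Set
\begin{equation}\label{eq:area}
a^\delta(u)=\frac12\sum_{j<k}c_jc_k\,(u_j-u)\wedge(u_k-u).
\end{equation}
This is the area of the convex polygon with sides $c_k(u_k-u)$, and it is comparable to $\delta^2$. On an isoradial lattice it is the area of the dual face of $u$.

\paragraph*{Polygons and their approximations.}
An \emph{$n$-polygon} $(\Omega;\bs x)$ is a bounded simply connected domain with distinct prime ends $x_1,\dots,x_n$ in counterclockwise order. We assume no boundary regularity. Fix a conformal map $\psi$ from $\Omega$ onto the unit disc $\U$, and put $\xi_j=\psi(x_j)$.

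A \emph{lattice domain} is a bounded simply connected domain whose boundary is a union of edges of $\delta\Gamma$. A \emph{boundary edge} $e$ has exactly one endpoint $e^\circ$ in the domain. Its other end is a prime end, and we regard the outer ends of different boundary edges as different.

Let $\Omega^\delta$ be uniformly bounded lattice domains with boundary edges $e_1,\dots,e_n$. They \emph{approximate} $(\Omega;\bs x)$ if there are conformal maps $\psi^\delta:\Omega^\delta\to\U$ such that $(\psi^\delta)^{-1}\to\psi^{-1}$ locally uniformly and the image of the outer end of $e_j$ tends to $\xi_j$. We fix vertices $v^\delta\to\psi^{-1}(0)$, and assume that every $e_j^\circ$ is joined to $v^\delta$ by a lattice path in $\Omega^\delta$.

\paragraph*{Trifurcations and multipod.}
Let $\LT^\delta$ be the wired spanning tree of $\Omega^\delta$, chosen with probability proportional to the product of its conductances. Let $\LA^\delta$ be the event that the branches from $e_1^\circ,\dots,e_{n-1}^\circ$ to the boundary all end with $e_n$. On this event, the union of these branches and of the marked edges is a tree $\tau^\delta$ whose leaves are the outer ends of $e_1,\dots,e_n$. We call such a tree a \emph{multipod}, or a \emph{tripod} when $n=3$.

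A \emph{shape} $T$ is a planar tree with leaves $1,\dots,n$ in counterclockwise order and with all inner vertices of degree three. It has $m=n-2$ inner vertices, which we enumerate once and for all. If $\tau^\delta$ has no vertex of degree four or more, it is a subdivision of a shape. Its vertices of degree three are then the \emph{trifurcations} $\bs{t}^\delta=(t_1^\delta,\dots,t_m^\delta)$, and they cut $\tau^\delta$ into $2n-3$ paths, its \emph{limbs}.

\subsection{Limiting distribution for trifurcations}

\paragraph*{Partition functions.}
For $\zeta\in\U$, let
\begin{equation}\label{eq:Ztri}
\Ztri(\bs\xi;\zeta)=\frac{|\xi_1-\xi_2||\xi_2-\xi_3||\xi_3-\xi_1|}{2\pi^3}\,\frac{(1-|\zeta|^2)^4}{\prod_{j=1}^3|\zeta-\xi_j|^4}.
\end{equation}
Up to a constant, this is the tripod partition function of~\cite{DLW25}. Definition~\ref{def:trivalent} below attaches to every shape $T$ a function $\LZ_T(\bs\xi;\bs\zeta)$ of distinct points $\zeta_1,\dots,\zeta_m\in\U$. It equals $\Ztri$ when $n=3$, and it does not involve the lattice. Put
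\[
\LZ_n(\bs\xi)=\sum_T\int_{\U^m}\LZ_T(\bs\xi;\bs\zeta)\prod_{i=1}^m|\ud\zeta_i|^2 .
\]

\begin{theorem}\label{thm:local}
Let $n\ge3$, let $\Gamma$ be isoradial or periodic, and let $(\Omega^\delta;e_1,\dots,e_n)$ approximate an $n$-polygon $(\Omega;\bs x)$. The functions $\LZ_T(\bs\xi;\cdot)$ are finite, positive and continuous, and $\LZ_n(\bs\xi)<\infty$. For every shape $T$, all distinct $z_1,\dots,z_m\in\Omega$ and all vertices $u_i^\delta\to z_i$,
\begin{equation}\label{eq:local}
\lim_{\delta\to0}\frac{\PP\big[\tau^\delta\text{ has shape }T,\ \bs t^\delta=\bs u^\delta\,\big|\,\LA^\delta\big]}{\prod_{i=1}^m a^\delta(u_i^\delta)}
=p_T(\Omega;\bs x;\bs z):=\frac{\LZ_T(\bs\xi;\psi(\bs z))}{\LZ_n(\bs\xi)}\prod_{i=1}^m|\psi'(z_i)|^2 .
\end{equation}
For $n=3$, the limit is
\begin{equation}\label{eq:p3}
p(\Omega;\bs x;z)=\frac{|\xi_1-\xi_2|^2|\xi_2-\xi_3|^2|\xi_3-\xi_1|^2}{6\pi}\,\frac{(1-|\psi(z)|^2)^4\,|\psi'(z)|^2}{\prod_{j=1}^3|\psi(z)-\xi_j|^4}.
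\end{equation}
\end{theorem}

On the hexagonal lattice $a^\delta=\frac{3\sqrt3}{4}\delta^2$. The case $n=3$ is then~\cite[Theorem~1.1]{DLW25}, without its assumptions of boundary regularity and Hausdorff convergence. On $\Z^2$ we have $a^\delta=\delta^2$, which gives the limit asked for in~\cite[Section~4.6]{DLW25}. In general the weight depends on the vertex. On the dice lattice with equal conductances, a vertex of degree six is asymptotically six times as likely to be a trifurcation as a neighboring vertex of degree three.

The proof has three steps.
\begin{itemize}
\item First, we compute the weight of the tripods centered at a vertex of any degree (Lemma~\ref{lem:key}). As in~\cite{DLW25}, we start from Fomin's formula. We apply it after removing the vertex, and an identity for exterior products eliminates the resulting singular terms.
\item Second, we prove two estimates on the scale of the rare conditioning events (Section~\ref{subsec:tight}). The one at the trifurcations combines the exact formula with stochastic domination, so that no separation lemma is needed.
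\item Third, we add leaves one at a time, both with free and with prescribed trifurcations, and we compare the two limits (Section~\ref{sec:multipod}).
\end{itemize}

\subsection{Limiting distribution for multipod}

\paragraph*{Space of trees.}
A tree of shape $T$ in $\overline\U$ is a family of curves indexed by the edges of $T$, with matching endpoints. We use the uniform distance modulo reparameterization on each curve. We take the disjoint union over shapes, and add an isolated point to represent multipods with a vertex of degree four or more. A tree is \emph{proper} if its curves are simple, meet each other only as prescribed by $T$, and meet $\partial\U$ only at the leaves.

\paragraph*{Trivalent SLE$_2$.}
Three-sided radial $\SLE_2$ was introduced in~\cite{HL21} and is recalled in Section~\ref{subsec:SLE}. Let $D\subset\U$ be simply connected, with prime ends $w,w',\xi$ in counterclockwise order, and suppose that $D$ agrees with $\U$ near $\xi\in\partial\U$. For $\zeta\in D$, let $g:D\to\U$ be conformal with $g(\zeta)=0$, and set
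\begin{equation}\label{eq:R}
R(D;w,w',\xi;\zeta)=\frac{|g'(\zeta)|^2|g'(\xi)|}{2\pi^2}\,|g(w)-g(w')|^3\,|g(w')-g(\xi)|\,|g(\xi)-g(w)| .
\end{equation}
Set $R=0$ if $\zeta\notin D$. This is the tripod partition function of $D$ divided by the boundary Poisson kernel between $w$ and $w'$.

\begin{definition}\label{def:trivalent}
We define by induction a measure $\nu_T(\bs\xi;\bs\zeta)$ on proper trees of shape $T$, with leaves $\bs\xi$ and trifurcations $\bs\zeta$.
\begin{itemize}
\item For $n=3$, it is $\Ztri(\bs\xi;\zeta)$ times the law of three-sided radial $\SLE_2$ in $(\U;\bs\xi;\zeta)$.
\item For $n\ge4$, some two consecutive leaves of $T$ are adjacent to the same inner vertex. Relabel so that these leaves are $n-1,n$ and this vertex is $m$. Deleting the leaf $n$ gives a shape $T'$. Sample from $\nu_{T'}(\xi_1,\dots,\xi_{n-1};\zeta_1,\dots,\zeta_{m-1})$, and erase the curve joining $\xi_{n-1}$ to its trifurcation $w$. Let $K$ be what remains, and let $D$ be the component of $\U\setminus K$ that contained the erased curve. Weight by $R(D;w,\xi_{n-1},\xi_n;\zeta_m)$, and add to $K$ a three-sided radial $\SLE_2$ in $(D;w,\xi_{n-1},\xi_n;\zeta_m)$.
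\end{itemize}
Let $\LZ_T(\bs\xi;\bs\zeta)$ be the total mass. We call $\nu_T/\LZ_T$ \emph{trivalent $\SLE_2$} of shape $T$.
\end{definition}

Proposition~\ref{prop:pinned} and Lemma~\ref{lem:positive} show that $\nu_T$ is finite, nonzero, and independent of the choices made.

\begin{theorem}\label{thm:curves}
In the setting of Theorem~\ref{thm:local}, the following hold.
\begin{enumerate}
\item[(1)] Conditionally on $\LA^\delta$, on the shape $T$, and on $\bs t^\delta=\bs u^\delta$, the tree $\psi^\delta(\tau^\delta)$ converges in law to trivalent $\SLE_2$ of shape $T$ with trifurcations $\psi(\bs z)$.
\item[(2)] Conditionally on $\LA^\delta$ only, $\psi^\delta(\tau^\delta)$ converges in law to a proper tree. Its shape and trifurcations have joint density $\LZ_T(\bs\xi;\bs\zeta)/\LZ_n(\bs\xi)$. Given these, it is trivalent $\SLE_2$.
\item[(3)] In trivalent $\SLE_2$, fix any trifurcation and condition on the curves not incident to it. Then the three incident curves form three-sided radial $\SLE_2$ in the remaining component.
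\end{enumerate}
\end{theorem}

We use the maps $\psi^\delta$ because a marked edge may lie at the bottom of a long thin fjord. Write $N^\delta(\xi,r)=(\psi^\delta)^{-1}(\U\cap B(\xi,r))$. If $\lim_{r\to0}\limsup_{\delta\to0}\operatorname{diam}N^\delta(\xi_j,r)=0$ for each $j$, then $\tau^\delta$ itself converges, since the limiting trees touch $\partial\U$ only at their leaves.

For $n=3$ and the hexagonal or square lattice, part~(2) corresponds to~\cite[Theorem~1.3 and Section~4.6]{DLW25}. For $n=3$ on $\Z^2$, part~(1) is closely related to~\cite{BLLP25}. For $n\ge4$, our formula for $\LZ_T$ is an $\SLE_2$ expectation of a product of the factors~\eqref{eq:R}; we do not obtain a closed form like~\eqref{eq:Ztri}.

\section{Preliminaries}

Constants $c,C$ may depend on the lattice and on the fixed macroscopic data, but not on $\delta$. Estimates are asserted for small $\delta$. The superscript $\delta$ on vertices is often omitted.

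\subsection{Random walk and weights of subgraphs}

For a finite set $A$ of vertices, let $\Delta_Af(u)=\sum_{u'\sim u}c_{uu'}(f(u)-f(u'))$, where $u\in A$ and $f=0$ outside $A$. Let $G_A=\Delta_A^{-1}$. We identify a lattice domain with its set of interior vertices. For boundary edges $e,e'$, put
\[
H_A(u,e)=c_eG_A(u,e^\circ),\qquad L_A(e,e')=c_eH_A(e^\circ,e').
\]
Thus $H_A(u,e)$ is the probability that the random walk from $u$ leaves $A$ through $e$. The \emph{mass} of a walk is the product of its conductances, divided by the product of the total conductances at its inner vertices. It is invariant under reversal, and $L_A(e,e')$ is the total mass of the walks in $A$ from $e$ to $e'$.

The \emph{weight} of a subgraph $\sigma$ is
\[
\mu_A(\sigma)=\frac{\det\Delta_{A\setminus\sigma}}{\det\Delta_A}\prod_{e\in\sigma}c_e .
\]
The ratio of determinants equals $\prod_kG_{A\setminus\{y_1,\dots,y_{k-1}\}}(y_k,y_k)$, where the $y_k$ are the vertices of $\sigma$ in $A$. This formula and the matrix-tree theorem give the following standard facts.
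\begin{enumerate}
\item[(W1)] If $\sigma,\sigma'$ share no edge, then $\mu_A(\sigma\cup\sigma')=\mu_A(\sigma)\mu_{A\setminus\sigma}(\sigma')$.
\item[(W2)] If $\sigma\cap A\subset A'\subset A$, then $\mu_{A'}(\sigma)\le\mu_A(\sigma)$.
\item[(W3)] Let $\gamma$ be a simple path with inner vertices in $A$ and ends outside $A$. For either orientation, $\mu_A(\gamma)$ is the total mass of the walks with inner vertices in $A$ whose loop-erasure is $\gamma$.
\item[(W4)] Let $\sigma$ be a forest with exactly one boundary edge in each component. Then $\mu_A(\sigma)$ is the probability that the wired spanning tree of $A$ contains $\sigma$.
\end{enumerate}
We drop the subscript when $A=\Omega^\delta$. By (W4), $\PP[\LA^\delta,\ \tau^\delta=\tau]=\mu(\tau)/\prod_{j<n}c_{e_j}$. Hence the conditional law of $\tau^\delta$ is proportional to $\mu$, and $e_n$ plays no special role.

\subsection{Scaling limit of harmonic measure and Poisson kernels}

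We use three standard estimates.
\begin{enumerate}
\item[(R1)] If $f\ge0$ is discrete harmonic in $B(u,\rho)$ and $\rho\ge C\delta$, then $cf(u)\le f\le Cf(u)$ on $B(u,\rho/2)$, and $|f(u')-f(u)|\le C\delta\rho^{-1}f(u)$ for $u'\sim u$. A locally bounded sequence of discrete harmonic functions has a subsequence converging locally uniformly to a harmonic function $f$. Along it, $f^\delta(u')-f^\delta(u)=\nabla f(u)\cdot(u'-u)+o(\delta)$ locally uniformly.
\item[(R2)] There is $\beta>0$ with the following property. If a connected subgraph crosses an annulus of radii $\delta\le r<r'$, then the walk crosses this annulus before hitting the subgraph with probability at most $C(r/r')^\beta$.
\item[(R3)] If $A$ lies in a fixed bounded set and $|u-u'|\ge\rho$, then $G_A(u,u')\le C(\rho)$.
\end{enumerate}
For isoradial lattices, see~\cite[Sections~2 and~3.1]{CS11}. For periodic lattices, Harnack's inequality and (R3) follow from the heat kernel bounds of~\cite{Del99}. By~\eqref{eq:balanced} the walk is a martingale converging to Brownian motion, which gives (R2) and the harmonicity of limits.

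For the increments in the periodic case, note that differences of a harmonic function along periods are harmonic. The Caccioppoli and mean value inequalities therefore bound the $k$-th such differences by $C_k(\delta/\rho)^k\sup|f|$. Moreover, if the first such differences are $O(\eta)$ near $u$, then all increments near $u$ are $O(\eta)$: the function solves a Poisson equation with data $O(\eta)$ on the finite connected quotient graph. Apply this to $f^\delta$, and to $f^\delta$ minus a linear function, which is harmonic by~\eqref{eq:balanced}.

If $D$ is a lattice domain in a fixed bounded set and $B(u,\rho)\subset D$, then
\begin{equation}\label{eq:Llower}
L_D(e,e')\ge c(\rho)H_D(u,e)H_D(u,e').
\end{equation}
Indeed, (R1), (R3) and the maximum principle give $H_D(\cdot,e')\ge c(\rho)H_D(u,e')G_D(\cdot,u)$ outside $B(u,\rho/2)$. Evaluate this at $e^\circ$.

\begin{lemma}\label{lem:average}
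For $\phi\in C_c(\C)$ and $p,p'\in\R^2$, with $\phi(e)$ the value at the midpoint of $e$,
\[
\sum_ua^\delta(u)\phi(u)\to\int\phi,\qquad \sum_ec_e(p\cdot e)(p'\cdot e)\phi(e)\to(p\cdot p')\int\phi .
\]
\end{lemma}

\begin{proof}
In the isoradial case, the dual faces tile the plane, and $\sum_kc_k(p\cdot(u_k-u))^2=2|p|^2a^\delta(u)$ by~\cite[Lemma~2.2]{CS11}. In the periodic case, the second limit follows from~\eqref{eq:balanced}.

For the first, take $\delta=1$ and form Maxwell's reciprocal figure. This assigns a point to each face, so that crossing an oriented edge $e$ from right to left adds $\ii c_ee$. It is well defined by~\eqref{eq:balanced}, and the dual face of $u$ is sent to a polygon of signed area $a^1(u)$. Translation by a period $p$ adds the sum of $\ii c_ee$ over the edges crossing a segment $[y,y+p]$, oriented so that $e\wedge p>0$. Averaging over $y\in F$, this sum equals
\[
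\frac{\ii}{\mathrm{Area}(F)}\sum_{e\text{ modulo translations}}c_e(e\wedge p)\,e=p .
\]
So the figure defines a map of degree one from the torus to itself. Hence $\sum_{u\in F}a^1(u)=\mathrm{Area}(F)$.
\end{proof}

By Beurling's estimate, a connected subset of $\Omega^\delta$ of diameter $d$ has an image under $\psi^\delta$ of diameter at most $C\sqrt d$. In particular, images of edges are uniformly small.

\begin{lemma}\label{lem:q}
Let $q^\delta(\eps,r)$ be the supremum, over $\xi\in\partial\U$ and over starting points, of the probability that the walk visits both $N^\delta(\xi,\eps)$ and $\Omega^\delta\setminus N^\delta(\xi,r)$ before hitting $\partial\Omega^\delta$. Then $\lim_{\eps\to0}\limsup_{\delta\to0}q^\delta(\eps,r)=0$ for each $r>0$.
\end{lemma}

\begin{proof}
By Wolff's lemma~\cite[Proposition~2.2]{Pom92}, for some $s\in(\eps,\sqrt\eps)$ the crosscut $(\psi^\delta)^{-1}(\U\cap\partial B(\xi,s))$ has length at most $\ell=C|\log\eps|^{-1/2}$. The walk meets this crosscut, and its trace has diameter at least $cr^2$. So it crosses an annulus of radii $\ell+C\delta$ and $c'r^2$ centered on $\partial\Omega^\delta$. Apply (R2).
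\end{proof}

Results of the next kind appear in~\cite{CS11,YY11,CW21,Kar20,Uch17}. We include a proof that covers both classes of lattices. Functions on $\Omega^\delta$ are viewed as functions on $\U$ through $\psi^\delta$, and $P(\zeta,\xi)=(1-|\zeta|^2)/(2\pi|\zeta-\xi|^2)$.

\begin{lemma}\label{lem:kernels}
Let $e$ be a marked edge tending to $\xi\in\partial\U$, and put $h=2\pi H(v,e)$.
\begin{enumerate}
\item[(i)] The discrete harmonic measure of a boundary arc converges locally uniformly to its harmonic measure.
\item[(ii)] The function $k^\delta=H(\cdot,e)/h$ is bounded by $C(r)$ outside $N^\delta(\xi,r)$, and it converges locally uniformly to $P(\cdot,\xi)$.
\item[(iii)] Let $f^\delta$ be uniformly bounded on $N^\delta(\xi,r)$, with $\Delta_{\Omega^\delta}f^\delta=0$ there. If $f^\delta\to f$ locally uniformly in $\U\cap B(\xi,r)$, then $c_ef^\delta(e^\circ)/h$ converges to the inward normal derivative $\partial_{\mathrm n}f(\xi)$.
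\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subsequential limits exist by (R1). They are bounded and harmonic, and Lemma~\ref{lem:q} gives their boundary values away from the two ends of the arc.

(ii) Let $y\notin N^\delta(\xi,r)$ with $k^\delta(y)>0$. The maximum principle gives a simple path $\gamma$ from $y$ to $e^\circ$ on which $k^\delta\ge k^\delta(y)$. The walk from $v$ hits $\gamma$ before $\partial\Omega^\delta$ with probability at least $c(r)$. If $\gamma$ comes within a small fixed distance of $v$, this follows from (R2). Otherwise, apply (i) along subsequences to $\Omega^\delta\setminus(\gamma\cup e)$. There $\gamma\cup e$ is a boundary arc of harmonic measure at least $c(r)$, because its image in $\U$ has diameter at least $r/2$.

Thus $1/(2\pi)=k^\delta(v)\ge c(r)k^\delta(y)$. By this bound and Lemma~\ref{lem:q}, any subsequential limit is a positive harmonic function vanishing on $\partial\U\setminus\{\xi\}$. Its value at $0$ identifies it as $P(\cdot,\xi)$.

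(iii) By Lemma~\ref{lem:q}, $f$ vanishes on the circle near $\xi$, so it extends by reflection. Let $\chi$ be smooth, equal to $1$ on $B(\xi,r/4)$, and supported in $B(\xi,r/2)$. Summing $\chi(f^\delta\Delta k^\delta-k^\delta\Delta f^\delta)$ gives
\begin{equation}\label{eq:green}
\frac{c_ef^\delta(e^\circ)}{h}=\sum_{\{y,y'\}}c_{yy'}\big(\chi(y)-\chi(y')\big)\big(k^\delta(y)f^\delta(y')-f^\delta(y)k^\delta(y')\big).
\end{equation}
Only edges with two interior ends contribute. Such an edge is at distance at least $2c\delta$ from $\partial\Omega^\delta$. Hence $|\psi^\delta(y)-\psi^\delta(y')|^2$ is at most a constant times the area of the image of its $c\delta$-neighborhood. It follows that a smooth function on $\overline\U$ has bounded discrete energy on these edges, and energy $O(\eta+\sqrt\delta)$ on those meeting $\{|\psi^\delta|>1-\eta\}$.

Take a smooth $\theta$ supported in $B(\xi,r)\setminus\{\xi\}$ and equal to $1$ near the support of $\nabla\chi$. For $\phi=f^\delta$ or $k^\delta$, harmonicity shows that the energy of $\theta\phi$ equals
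\[
\sum_{\{y,y'\}}c_{yy'}\phi(y)\phi(y')(\theta(y)-\theta(y'))^2\le C .
\]
By Cauchy--Schwarz, the edges meeting $\{|\psi^\delta|>1-\eta\}$ contribute $O((\eta+\sqrt\delta)^{1/2})$ to~\eqref{eq:green}. On the other edges we use (R1) and Lemma~\ref{lem:average}. The limit is $\int_\U\nabla\chi\cdot(f\nabla P-P\nabla f)$ with $P=P(\cdot,\xi)$. By Green's formula it equals $\partial_{\mathrm n}f(\xi)$.
\end{proof}

The proof of (ii) also shows that an edge $e$ is connected to $v$ as soon as $e^\circ$ starts an interior path whose image has diameter bounded below. This holds for all marked edges of the subdomains used later.

From now on, $h_j=2\pi H(v,e_j)$ and $N_j(r)=N^\delta(\xi_j,r)$. Apply (iii) to $H(\cdot,e_i)/h_i$ with $i\ne j$, and then, along subsequences, to the probability of leaving $N_j(r)$. This gives
\begin{gather}
\frac{L(e_i,e_j)}{h_ih_j}\to\frac1{\pi|\xi_i-\xi_j|^2},\label{eq:L}\\
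\PP_{e_j^\circ}\big[\text{the walk leaves }N_j(r)\text{ before hitting }\partial\Omega^\delta\big]\le C(r)h_j.\label{eq:escape}
\end{gather}

\paragraph*{Subdomains.}
We say that lattice domains $D^\delta\subset\Omega^\delta$ \emph{tend to} $D\subset\U$ in two situations. In the first, $\psi^\delta(D^\delta)$ and $D$ are Jordan domains, and their boundary curves converge uniformly. In the second, they are the disc minus a simple curve that meets the circle only at its starting point, and these curves converge uniformly.

In both situations, the normalized Riemann maps from $\U$ converge uniformly on $\overline\U$ \cite[Corollary~2.4 and Theorem~2.11]{Pom92}. So $D^\delta$ approximates $\psi^{-1}(D)$. Marked edges converge as prime ends if their images converge to a point of the Jordan curve, to the tip, or to a point of the circle off the slit. Curves that converge in the conformal coordinate of $D^\delta$ also converge in that of $\Omega^\delta$.

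Suppose in addition that $D^\delta\supset N_j(r)$ and $\psi^\delta(u)\to\zeta\in D$. Let $g:D\to\U$ be conformal with $g(\zeta)=0$. Then
\begin{equation}\label{eq:subdomain}
2\pi H_{D^\delta}(u,e_j)/h_j\to|g'(\xi_j)| .
\end{equation}
To see this, let $f^\delta$ be the harmonic measure in $D^\delta$ of an arc away from $\xi_j$. Apply (iii) to $f^\delta$ in both domains, and divide.

\subsection{Schramm--Loewner evolution}\label{subsec:SLE}

\begin{lemma}[\cite{Zha08,Kar20,Uch17}]\label{lem:LERW}
Let $(\Omega^\delta;e_1,e_2)$ approximate a $2$-polygon, and sample a simple path from $e_1$ to $e_2$ from $\mu/L(e_1,e_2)$. Its image under $\psi^\delta$ converges in law to chordal $\SLE_2$ in $(\U;\xi_1,\xi_2)$.
\end{lemma}

For isoradial lattices, this is the one-curve case of~\cite[Theorem~2.1]{Kar20} and~\cite[Theorem~6.8]{Kar19}. Periodic lattices are covered by~\cite[Section~5]{Uch17}, where the driving function is treated uniformly over lattice domains, assuming only the invariance principle. By (W3) this applies to both orientations of the path, and~\cite{SS12} then gives convergence of the curves.

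Three-sided radial $\SLE_2$ in $(\U;\xi_1,\xi_2,\xi_3;\zeta)$ is a conformally invariant law on triples of curves. We use the following properties from~\cite{HL21} and~\cite[Theorem~1.3 and Section~2]{HPW25}.
\begin{enumerate}
\item[(S1)] The curves form a proper tree with trifurcation $\zeta$.
\item[(S2)] Each curve is radial $\SLE_2(2,2)$, with force points at the other two marked points.
\item[(S3)] Given one curve up to a finite capacity time, the rest is three-sided radial $\SLE_2$ in the slit domain.
\end{enumerate}

For a curve from $\xi_1$, its \emph{$\eps$-segment} is the shortest initial segment $\lambda$ such that the conformal radius satisfies $\CR(\U\setminus\lambda;\zeta)\le\eps\,\CR(\U;\zeta)$.

\begin{lemma}\label{lem:girsanov}
Restrict chordal $\SLE_2$ from $\xi_1$ to $\xi_2$ to the event that it has an $\eps$-segment $\lambda$ with tip $w\in\U$, and weight it by
\[
M(\lambda)=\frac{R(\U\setminus\lambda;w,\xi_2,\xi_3;\zeta)}{R(\U;\xi_1,\xi_2,\xi_3;\zeta)} .
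\]
The resulting measure on $\lambda$ is the law of the $\eps$-segment of the first curve of three-sided radial $\SLE_2$.
\end{lemma}

\begin{proof}
Map to the upper half-plane with $\xi_2=\infty$. In terms of the Loewner maps $g_t$ and the driving function $W_t$, the weight is a constant multiple of
\[
\frac{|g_t'(\zeta)|^2\,g_t'(\xi_3)\,|g_t(\xi_3)-W_t|\,(\operatorname{Im}g_t(\zeta))^4}{|g_t(\zeta)-W_t|^4\,|g_t(\zeta)-g_t(\xi_3)|^4}.
\]
This is the local martingale of~\cite[Theorem~6]{SW05} for $\kappa=2$, with force $2$ at $\xi_3$ and force $-8$ at $\zeta$. Since $2+2-8=\kappa-6$, the weighted process is radial $\SLE_2(2,2)$ by~\cite[Theorem~3]{SW05}. By (S1) and (S2), this process completes its $\eps$-segment without reaching $\xi_2$ or $\xi_3$.
\end{proof}

\section{Scaling limit of trifurcation}

This section contains the exact formula, its scaling limit, and the two estimates needed in Section~\ref{sec:multipod}.

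\subsection{Key lemma for trifurcation}

Let $\Tri_D(e_1,e_2,e_3;u)$ be the total $\mu_D$-weight of the tripods with marked edges $e_1,e_2,e_3$ and trifurcation $u$. The next lemma holds for every planar graph and all positive conductances.

\begin{lemma}\label{lem:key}
Let $e_1,e_2,e_3$ be boundary edges of a lattice domain $D$, in counterclockwise order, and write $\bs H(y)=(H_D(y,e_j))_{j=1}^3\in\R^3$. Let $u\in D$ be incident to none of these edges, with neighbors $u_1,\dots,u_d$ in counterclockwise order. Then
\begin{equation}\label{eq:key}
\Tri_D(e_1,e_2,e_3;u)=\sum_{1\le j<k\le d}c_jc_k\det\big(\bs H(u),\bs H(u_j),\bs H(u_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $D'=D\setminus\{u\}$ and $\bs W_k=c_k(H_{D'}(u_k,e_j))_{j=1}^3$. Fix $i<j<k$. By Fomin's formula~\cite[Theorem~6.1]{Fom01} and Wilson's algorithm,
\[
\det(\bs W_i,\bs W_j,\bs W_k)=c_ic_jc_k\sum\operatorname{sgn}(\pi)\,\mu_{D'}(\gamma_1\cup\gamma_2\cup\gamma_3).
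\]
The sum is over permutations $\pi$ and over disjoint paths in $D'$ from $u_i,u_j,u_k$ to $e_{\pi(1)},e_{\pi(2)},e_{\pi(3)}$. Adding the three edges to $u$ turns these paths into a tripod. By planarity $\pi$ is a cyclic shift, so its sign is $+1$. Every tripod centered at $u$ arises exactly once. By (W1),
\[
\Tri_D(e_1,e_2,e_3;u)=G_D(u,u)\sum_{i<j<k}\det(\bs W_i,\bs W_j,\bs W_k).
\]
We now use the following identity, an elementary case of de Bruijn's formulas~\cite{dB55}:
\[
\sum_{i<j<k}\det(\bs W_i,\bs W_j,\bs W_k)=\sum_{j<k}\det\Big(\sum_i\bs W_i,\bs W_j,\bs W_k\Big).
\]
It holds because each triple occurs three times on the right, with signs $+,-,+$.

Decomposing the walk at its last visit to $u$ gives $G_D(u,u)\sum_i\bs W_i=\bs H(u)$. Decomposing at the first visit to $u$ shows that $\bs W_k-c_k\bs H(u_k)$ is a multiple of $\bs H(u)$. Such multiples do not change a determinant whose first column is $\bs H(u)$, and~\eqref{eq:key} follows.
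\end{proof}

For $d=3$ and unit conductances, \eqref{eq:key} equals $\frac13\det(\bs H(u_1),\bs H(u_2),\bs H(u_3))$. The factor $\frac13$ is absent from the statement of~\cite[Lemma~3.1]{DLW25}. It is the probability that $u$ attaches to a prescribed neighbor, and it cancels in the conditional law of the trifurcation. As a check, join $u$ to the boundary by three paths of length two. Then the tripod has weight $\frac1{12}$ and the determinant is $\frac14$.

\subsection{Scaling limit of the observable}

\begin{proposition}\label{prop:observable}
If $B(u,\rho)\subset D$ and $\rho\ge C\delta$, then
\begin{equation}\label{eq:Triupper}
\Tri_D(e_1,e_2,e_3;u)\le C(\delta/\rho)^2\prod_{j=1}^3H_D(u,e_j).
\end{equation}
If $(\Omega^\delta;e_1,e_2,e_3)$ approximates a $3$-polygon and $u\to z\in\Omega$, then
\begin{equation}\label{eq:Trilimit}
\frac{\Tri(e_1,e_2,e_3;u)}{a^\delta(u)\,h_1h_2h_3}\to|\psi'(z)|^2\,\Ztri(\bs\xi;\psi(z)).
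\end{equation}
\end{proposition}

\begin{proof}
In~\eqref{eq:key}, subtract the first column from the other two. The gradient bound in (R1) gives~\eqref{eq:Triupper}.

Let $\bs P=(P(\cdot,\xi_j))_{j=1}^3$. By Lemma~\ref{lem:kernels}(ii) and (R1), the determinant indexed by $j<k$, divided by $h_1h_2h_3$, equals
\[
\big((u_j-u)\wedge(u_k-u)\big)\,|\psi'(z)|^2\det(\bs P,\partial_x\bs P,\partial_y\bs P)(\psi(z))+o(\delta^2).
\]
In view of~\eqref{eq:area}, it remains to show that $2\det(\bs P,\partial_x\bs P,\partial_y\bs P)=\Ztri$. Both sides are M\"obius covariant, with exponent $1$ at each $\xi_j$ and exponent $2$ at $\zeta$. So we may take $\zeta=0$. With $\xi_j=\mathrm e^{\ii\theta_j}$, the rows are $\frac1{2\pi}(1,2\cos\theta_j,2\sin\theta_j)$. The determinant is therefore $\pi^{-3}$ times the area of the triangle $\xi_1\xi_2\xi_3$. This area is one quarter of the product of the sides.
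\end{proof}

\begin{corollary}\label{cor:ratio}
Let $u\to z\in\Omega$. For a lattice domain $D^\delta\subset\Omega^\delta$ with boundary edges $e,e',e_j$ in counterclockwise order and $L_{D^\delta}(e,e')>0$, put
\[
R^\delta(D^\delta;e,e',e_j;u)=\frac{\Tri_{D^\delta}(e,e',e_j;u)}{L_{D^\delta}(e,e')\,h_j\,a^\delta(u)\,|\psi'(u)|^2}.
\]
If $B(u,\rho)\subset D^\delta$, then $R^\delta\le C(\rho)$. Suppose that $D^\delta\supset N_j(r)$ tends to $D$, that $e,e'$ tend to distinct points $w,w'$ other than $\xi_j$, and that $\psi(z)\notin\partial D$. Then $R^\delta\to R(D;w,w',\xi_j;\psi(z))$.
\end{corollary}

\begin{proof}
The bound follows from~\eqref{eq:Triupper}, \eqref{eq:Llower}, and $H_{D^\delta}(u,e_j)\le H(u,e_j)\le Ch_j$. If $\psi(z)\in D$, apply~\eqref{eq:Trilimit} and~\eqref{eq:L} in $D^\delta$, with base point $u$ and uniformizing map $g\circ\psi$, and then use~\eqref{eq:subdomain}. If $\psi(z)\notin\overline D$, then $R^\delta=0$ for small $\delta$.
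\end{proof}

\subsection{Tightness of the renormalized weights}\label{subsec:tight}

The first estimate says that the tree spanned by $n-1$ leaves stays away from the last leaf. The case $n=3$ is part of~\cite[Lemma~4.3]{DLW25}, and our final splitting into two cases follows that proof.

\begin{lemma}\label{lem:boundary}
Let $n\ge3$. For a multipod $\tau$, let $\tau'$ be the subtree spanned by $e_1,\dots,e_{n-1}$. Then
\[
\lim_{\eps\to0}\limsup_{\delta\to0}\frac{\mu\big[\tau:\ \tau'\text{ visits }N_n(\eps)\big]}{h_1\cdots h_n}=0 .
\]
\end{lemma}

\begin{proof}
Fix nondegenerate closed arcs $I$ and $I'$ of $\partial\U$, strictly between $\xi_1,\xi_2$ and strictly between $\xi_2,\xi_3$ respectively. Use the same letters for the sets of boundary edges landing there. Fix $r_1$ such that the discs $B(\xi_j,2r_1)$ are disjoint and avoid $I$. Then fix $r_0<r_1$ such that $n\,q^\delta(r_0,r_1)\le\frac12$ for small $\delta$. Let $\eps<r<r_0$.

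\medskip\noindent\emph{Step 1: moving the root to $I$.}
Let $\tau^\circ$ be $\tau$ without its marked edges. Every walk from $I$ to $I'$ meets $\tau^\circ$. Consider the simple paths $\gamma$ that start with an edge of $I$ and stop on $\tau^\circ$. By (W3), \eqref{eq:Llower} and Lemma~\ref{lem:kernels}(i),
\[
\sum_\gamma\mu_{\Omega^\delta\setminus\tau}(\gamma)\ge\sum_{e\in I,\ e'\in I'}L(e,e')\ge c .
\]
By (W1) and (W4), $\mu(\tau^\circ)\mu_{\Omega^\delta\setminus\tau}(\gamma)$ is the probability that $\tau^\circ\cup\gamma$ is the union of the branches of $\LT^\delta$ from $e_1^\circ,\dots,e_n^\circ$. These events are disjoint for different pairs $(\tau,\gamma)$. So the numerator in the lemma is at most $C\,\PP[E]$, where $E$ is the following event: all $n$ branches end in $I$, and one of the first $n-1$ visits $N_n(\eps)$.

\medskip\noindent\emph{Step 2: the first $n-1$ factors.}
Generate $\LT^\delta$ by Wilson's algorithm, with an independent stack of steps at each vertex. The result does not depend on the order in which the walks are run~\cite{Wil96}. For $j<n$, let $E_j$ be the event that the walk from $e_j^\circ$, if run first, leaves $N_j(r_0)$ before hitting the boundary. Then $E\subset E_j$, and $E_j$ depends only on the stacks in $N_j(r_0)$. By independence and~\eqref{eq:escape}, $\PP[\bigcap_{j<n}E_j]\le Ch_1\cdots h_{n-1}$.

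\medskip\noindent\emph{Step 3: the last factor.}
Condition on all stacks in $V=\bigcup_{j<n}N_j(r_0)$. Run the algorithm first from $e_n^\circ$, and then from the other $e_j^\circ$. All steps taken from vertices outside $V$ are still ordinary random walk steps.

Let $r'<r''\le r_0$, and suppose that one of these walks is outside $N_n(r'')$ at a stopping time. We claim that it later enters $N_n(r')$ with conditional probability at most $2q^\delta(r',r'')$. Divide its future into rounds. A round starts when the walk is outside $\bigcup_{j<n}N_j(r_1)$, and ends when it enters $V$ or stops. During a round it is an ordinary walk started outside $N_n(r'')$, and between rounds it cannot visit $N_n(r')$. Each round is the last with probability at least $\frac12$, and enters $N_n(r')$ with probability at most $q^\delta(r',r'')$. This proves the claim.

On $E$, one of two things happens:
\begin{itemize}
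\item the first walk leaves $N_n(r_0)$, and a later walk enters $N_n(r)$;
\item the first walk leaves $N_n(r)$, and afterwards enters $N_n(\eps)$.
\end{itemize}
Indeed, if the later walks avoid $N_n(r)$, their branches can reach $N_n(\eps)$ only by following the first branch from a vertex outside $N_n(r)$. By~\eqref{eq:escape} and the claim,
\[
\PP[E]\le\big(Cq^\delta(r,r_0)+C(r)q^\delta(\eps,r)\big)\,h_1\cdots h_n .
\]
Let $\delta\to0$, then $\eps\to0$, then $r\to0$, and use Lemma~\ref{lem:q}.
\end{proof}

We turn to prescribed trifurcations. Let $u\to z$ with $\overline{B(z,3s)}\subset\Omega$, and choose a lattice domain $B$ with $B(u,s/2)\subset B\subset B(u,s)$. A \emph{star} $\sigma$ is a union of three simple paths from $u$, otherwise disjoint, each stopped at its first vertex on $\partial B$. These vertices are the \emph{tips}. For a tip $y$, let $\Es(y)$ be the total mass of the walks from $y$ that never return to $\sigma$ and are stopped on leaving $B(u,2s)$.

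\begin{lemma}\label{lem:star}
We have $\sum_\sigma\mu(\sigma)\prod_{y\text{ tip of }\sigma}\Es(y)\le C\delta^2$.
\end{lemma}

\begin{proof}
Put $A=\Omega^\delta\setminus\{u\}$ and $B'=B\setminus\{u\}$. Write $\PP_A$ and $\PP_{B'}$ for the laws of their wired spanning trees; in both, $u$ belongs to the root. Fix three neighbors $u_i,u_j,u_k$ of $u$. A star through them consists of three edges at $u$ and a union $\lambda$ of disjoint paths $\lambda_1,\lambda_2,\lambda_3$, with tips $y_1,y_2,y_3$. Its weight is $G(u,u)c_ic_jc_k\,\mu_A(\lambda)$.

Let $E_\lambda$ be the event that the branches from the three neighbors begin with $\lambda_1,\lambda_2,\lambda_3$. By the directed matrix-tree theorem,
\[
\PP_A[E_\lambda]=\frac{\det\widetilde\Delta}{\det\Delta_A}\prod_{e\in\lambda}c_e .
\]
Here $\widetilde\Delta$ is $\Delta_A$ with the row of each non-tip vertex of $\lambda$ replaced by the row having $1$ at that vertex and $-1$ at its successor. Eliminate these vertices, and take the Schur complement of the block $A\setminus\lambda$. This gives $\PP_A[E_\lambda]=\mu_A(\lambda)\det Q$ for a $3\times3$ matrix $Q$.

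For $a\ne b$, the number $-Q_{ab}$ is the mass of the walks from $y_a$ to $\lambda_b$ through $A\setminus\lambda$. The $a$-th row sum $r_a$ is the mass of the walks from $y_a$ to the root through $A\setminus\lambda$. The matrix-tree theorem for $Q$ therefore gives $\det Q\ge r_1r_2r_3$. By the invariance principle, a walk outside $B(u,2s)$ hits $\partial\Omega^\delta$ before $\overline{B(u,s)}$ with probability at least $c$. So $r_a\ge c\,\Es(y_a)$, and
\[
\mu_A(\lambda)\prod_{a=1}^3\Es(y_a)\le C\,\PP_A[E_\lambda].
\]

The events $E_\lambda$ are disjoint. Each is contained in the event $F_{ijk}$ that no two of $u,u_i,u_j,u_k$ are joined by a path of tree edges whose vertices all lie in $B$. This event is decreasing. The graph defining $\PP_{B'}$ is obtained from the one defining $\PP_A$ by identifying further vertices with the root. Such an identification makes the tree stochastically smaller on the remaining edges; see~\cite{FM92} and~\cite[Chapters~4 and~10]{LP16}. Hence $\PP_A[F_{ijk}]\le\PP_{B'}[F_{ijk}]$.

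Under $\PP_{B'}$, the event $F_{ijk}$ forces the three branches to be disjoint and to end on $\partial B$. Also $G(u,u)\le G_B(u,u)+C\le CG_B(u,u)$ by (R3). So the sum in the lemma is at most
\[
C\,G_B(u,u)\sum_{i<j<k}c_ic_jc_k\,\PP_{B'}[F_{ijk}]\le C\sum_{e,e',e''}\Tri_B(e,e',e'';u),
\]
where the last sum is over counterclockwise triples of boundary edges of $B$. Now use~\eqref{eq:Triupper} and $\sum_eH_B(u,e)=1$.
\end{proof}

From here on, $u_1,\dots,u_m$ denote the prescribed trifurcations.

\begin{lemma}\label{lem:return}
Fix a shape $T$, vertices $u_i\to z_i$, and $\rho>0$ such that the discs $\overline{B(z_i,2\rho)}$ are disjoint and contained in $\Omega$. Call a multipod of shape $T$ with trifurcations $\bs u$ \emph{$(\eps,\rho)$-bad} if, for some $i$, it has a vertex in $B(u_i,\eps)$ whose path to $u_i$ in the multipod leaves $B(u_i,\rho)$. There is $C$ such that, for $\eps<\rho/16$ and small $\delta$,
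\[
\mu\big[(\eps,\rho)\text{-bad multipods}\big]\le C\eps^\beta\delta^{2m}h_1\cdots h_n .
\]
\end{lemma}

\begin{proof}
Take $s=\rho/4$, and fix $r_0$ such that the sets $N_j(r_0)$ avoid the discs $B(z_i,2\rho)$. A multipod $\tau$ splits into stars $\sigma_1,\dots,\sigma_m$ at its trifurcations and one remaining path $\gamma$ for each limb. With $A=\Omega^\delta\setminus\bigcup_i\sigma_i$, properties (W1) and (W2) give
\[
\mu(\tau)\le\prod_i\mu(\sigma_i)\prod_\gamma\mu_A(\gamma).
\]
Fix the stars, and sum over the paths $\gamma$ separately, dropping the requirement that they be disjoint. By (W3), each sum is a total mass of walks in $A$.

Each end of such a walk is a tip of some $\sigma_i$ or a marked edge $e_j$, and at least one end is a tip. From each end, follow the walk until it first leaves $B(u_i,2s)$ or $N_j(r_0)$, respectively. Let $a,b$ be the two vertices so obtained. The end pieces have total mass at most $\Es(y)$ for a tip $y$, and at most $Ch_j$ for $e_j$, by~\eqref{eq:escape}. The piece between $a$ and $b$ contributes at most $G(a,b)\le C$, by (R3).

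Suppose that $\tau$ is bad at $u_i$. The offending vertex lies on one of the paths $\gamma$. If this path is attached to $\sigma_i$, orient it away from $\sigma_i$. Since loop-erasure preserves the order of visits, any walk erasing to $\gamma$ visits $B(u_i,\eps)$ between $a$ and $b$. Both $a$ and $b$ lie outside $B(u_i,2s)$, and $\sigma_i$ crosses the annulus $B(u_i,s/2)\setminus B(u_i,\eps)$. By (R2) and (R3), the factor $G(a,b)$ for this path may be replaced by
\[
\PP_a\big[\text{the walk hits }B(u_i,\eps)\text{ before }\sigma_i\big]\max_{y\in B(u_i,\eps)}G(y,b)\le C\eps^\beta .
\]
Sum over the finitely many choices of $i$ and of the limb. Then sum over the stars, using Lemma~\ref{lem:star}.
\end{proof}

\section{Scaling limit of multipod}\label{sec:multipod}

We will repeatedly use a consequence of Skorokhod's representation and dominated convergence. Suppose that finite measures $\nu^\delta$ converge weakly to $\nu$. Suppose that kernels $k^\delta$ have uniformly bounded mass, and that for $\nu$-almost every $x$, $k^\delta(x^\delta,\cdot)\to k(x,\cdot)$ weakly whenever $x^\delta\to x$. Then
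\begin{equation}\label{eq:compose}
\nu^\delta(\ud x)k^\delta(x,\ud y)\to\nu(\ud x)k(x,\ud y)\quad\text{weakly}.
\end{equation}
We also fix continuous cutoffs $\chi_\eps(t)=\chi(t/\eps)$, where $\chi$ is nondecreasing, vanishes on $[0,\frac12]$, and equals $1$ on $[1,\infty)$.

\subsection{Convergence with free trifurcations}

Let $\nu_n^\delta$ be the image under $\psi^\delta$ of the measure $\mu/(h_1\cdots h_n)$ on multipods. We allow $n=2$, where a multipod is a path. For $n=3$, the construction in the next proof is that of~\cite[Sections~4.1 and~4.2]{DLW25}.

\begin{proposition}\label{prop:free}
The measures $\nu_n^\delta$ converge weakly to a finite nonzero measure $\nu_n$ carried by proper trees.
\end{proposition}

\begin{proof}
For $n=2$, use~\eqref{eq:L} and Lemma~\ref{lem:LERW}. Let $n\ge3$, and write $\tau=\tau'\cup\gamma$, where $\gamma$ joins $e_n$ to the subtree $\tau'$ spanned by the other leaves. By (W1), $\nu_n^\delta$ is obtained from $\nu_{n-1}^\delta$ by the kernel $\mu_{\Omega^\delta\setminus\tau'}(\gamma)/h_n$. Multiply this kernel by $\chi_\eps(\operatorname{dist}(\xi_n,\psi^\delta(\tau')))$. Its mass is then at most $C(\eps)$, by (W3) and~\eqref{eq:escape}.

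Suppose that $\psi^\delta(\tau')$ converges to a proper tree. The component $D^\delta$ of $\Omega^\delta\setminus\tau'$ containing $e_n$ tends to a Jordan domain $D$. Apply Lemma~\ref{lem:kernels}(iii) to the harmonic measures in $D^\delta$ of arcs of $\partial D^\delta\cap\tau'$. This shows that the measure describing the endpoint of $\gamma$ converges to a finite nonzero measure without atoms. So the limiting endpoint $w$ is almost surely neither a leaf nor a trifurcation.

Given its last edge, $\gamma$ converges to chordal $\SLE_2$ in $(D;\xi_n,w)$, by Lemma~\ref{lem:LERW}. This curve is simple and meets $\partial D$ only at its ends, so the enlarged tree is proper.

By~\eqref{eq:compose}, the measures with cutoff converge. Lemma~\ref{lem:boundary} shows that the mass removed by the cutoff tends to zero as $\delta\to0$ and then $\eps\to0$. Hence $\nu_n^\delta$ converges to the increasing limit of the limiting measures with cutoff, and this limit is finite.
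\end{proof}

\subsection{Convergence to three-sided radial SLE$_2$}

The first step below changes measure from a single curve by a ratio of partition functions, as in~\cite{Kar20} and~\cite[Section~4.4]{DLW25}.

\begin{proposition}\label{prop:tripod}
Let $n=3$ and $u\to z\in\Omega$. Sample a tripod with trifurcation $u$ with probability proportional to $\mu$. Its image under $\psi^\delta$ converges in law to three-sided radial $\SLE_2$ in $(\U;\bs\xi;\psi(z))$.
\end{proposition}

\begin{proof}
Fix $\eps\le\frac18$. For a lattice path from $e_1$, let $\lambda^\delta$ be the shortest initial sequence of edges with $\CR(\Omega^\delta\setminus\lambda^\delta;u)\le\eps\,\CR(\Omega^\delta;u)$. Let $e$ be the next edge, and put $D^\delta=\Omega^\delta\setminus\lambda^\delta$. By (W1), the probabilities of $(\lambda^\delta,e)$ for the tripod and for the path of Lemma~\ref{lem:LERW} are, respectively,
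\[
\mu(\lambda^\delta)\frac{\Tri_{D^\delta}(e,e_2,e_3;u)}{\Tri(e_1,e_2,e_3;u)}
\qquad\text{and}\qquad
\mu(\lambda^\delta)\frac{L_{D^\delta}(e,e_2)}{L(e_1,e_2)} .
\]
Their ratio is $M^\delta=R^\delta(D^\delta;e,e_2,e_3;u)/R^\delta(\Omega^\delta;e_1,e_2,e_3;u)$.

Couple the paths of Lemma~\ref{lem:LERW} so that they converge almost surely. Consider the event that the limit has an $\eps$-segment $\lambda$ with tip in $\U$. The conformal radius decreases strictly along a simple curve, so $\psi^\delta(\lambda^\delta)\to\lambda$ on this event. Corollary~\ref{cor:ratio} then gives $M^\delta\to M(\lambda)$.

By Fatou's lemma and Lemma~\ref{lem:girsanov}, for every continuous $\phi$ with values in $[0,1]$, the lower limit of the tripod expectation of $\phi(\psi^\delta(\lambda^\delta))$ is at least its three-sided radial $\SLE_2$ expectation. The same holds for $1-\phi$. So the first segment converges in law.

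Given $(\lambda^\delta,e)$, the rest is a tripod in $(D^\delta;e,e_2,e_3)$ with trifurcation $u$. Apply the same argument in $D^\delta$ to the second limb, and then in the next slit domain to the third. By~\eqref{eq:compose} and (S3), the three segments converge jointly to the corresponding segments of three-sided radial $\SLE_2$.

Each segment reduces the conformal radius at $u$ by a factor of at least $1/\eps\ge8$. By Koebe's theorem, it contains the point of the new boundary nearest to $u$, and so it visits $B(u,C\eps)$. If the tripod is not $(C\eps,\rho)$-bad, then everything after the three segments lies in $B(u,\rho)$. By Lemma~\ref{lem:return} and~\eqref{eq:Trilimit}, the probability of being bad is at most $C(\rho)\eps^\beta$. In the continuum, the three segments converge to the full curves as $\eps\to0$, by (S1). Let $\delta\to0$, then $\eps\to0$, then $\rho\to0$.
\end{proof}

\subsection{Convergence with prescribed trifurcations}

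Restrict $\mu$ to the multipods of shape $T$ with trifurcations $\bs u$, and divide by
\[
\prod_{j=1}^nh_j\prod_{i=1}^ma^\delta(u_i)|\psi'(u_i)|^2 .
\]
Let $\nu_{T,\bs u}^\delta$ be the image of this measure under $\psi^\delta$.

\begin{proposition}\label{prop:pinned}
Suppose that $u_i\to z_i$, where the points $z_i\in\Omega$ are distinct, and put $\bs\zeta=\psi(\bs z)$. Then $\nu_T(\bs\xi;\bs\zeta)$ is finite, and $\nu_{T,\bs u}^\delta\to\nu_T(\bs\xi;\bs\zeta)$ weakly. In particular, $\nu_T$ does not depend on the choices in Definition~\ref{def:trivalent}.
\end{proposition}

\begin{proof}
For $n=3$, combine~\eqref{eq:Trilimit} with Proposition~\ref{prop:tripod}. Let $n\ge4$, label $T$ as in Definition~\ref{def:trivalent}, and put $\bs u'=(u_1,\dots,u_{m-1})$.

In a multipod of shape $T$ or $T'$, let $K^\delta$ be the subtree spanned by $e_1,\dots,e_{n-2}$. Let $e$ be the edge by which the rest of the multipod leaves $K^\delta$, and let $D^\delta$ be the component of $\Omega^\delta\setminus K^\delta$ that it enters. By (W1), the total weights of the pair $(K^\delta,e)$ for the two shapes are
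\[
\mu(K^\delta)\,\Tri_{D^\delta}(e,e_{n-1},e_n;u_m)\qquad\text{and}\qquad\mu(K^\delta)\,L_{D^\delta}(e,e_{n-1}).
\]
The first vanishes if the second does, and it is understood to be zero if $e_n^\circ\notin D^\delta$. So $\nu_{T,\bs u}^\delta$ is obtained from $\nu_{T',\bs u'}^\delta$ by keeping $(K^\delta,e)$, weighting by $R^\delta(D^\delta;e,e_{n-1},e_n;u_m)$, and adding a tripod in $D^\delta$ with trifurcation $u_m$.

Insert the cutoff $\chi_\eps(\operatorname{dist}(\zeta_m,\psi^\delta(K^\delta)))$. On its support, either $u_m\notin D^\delta$ and the weight is zero, or $D^\delta$ contains a disc of fixed radius around $u_m$. By Corollary~\ref{cor:ratio}, the weight is bounded.

When the tree of shape $T'$ converges to a proper tree, $D^\delta$ tends to the Jordan domain $D$ of Definition~\ref{def:trivalent}, and $e$ tends to $w$. The weight with cutoff then converges, by Corollary~\ref{cor:ratio}. If $\zeta_m\in D$, the added tripod converges by Proposition~\ref{prop:tripod}. By induction and~\eqref{eq:compose}, the measures with cutoff converge to $\chi_\eps(\operatorname{dist}(\zeta_m,K))\,\nu_T$.

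The path from $K^\delta$ to $u_m$ passes through another trifurcation. Hence every multipod affected by the cutoff is $(C\eps,\rho)$-bad, for a fixed small $\rho$. By Lemma~\ref{lem:return}, the removed mass is at most $C\eps^\beta$. As $\eps\to0$, the limiting measures increase to $\nu_T$. This proves both assertions.
\end{proof}

\begin{lemma}\label{lem:positive}
For every shape $T$ and all distinct $\zeta_1,\dots,\zeta_m\in\U$, we have $\LZ_T(\bs\xi;\bs\zeta)>0$.
\end{lemma}

\begin{proof}
A proper tree cuts $\U$ into $n$ faces, labeled by the boundary arcs. We prove a stronger statement by induction. Take finitely many further points, distinct from the $\zeta_i$, and assign a face label to each. Then $\nu_T$ gives positive mass to the trees that put each point in its assigned face.

For $n=3$, choose a smooth tripod realizing the assignment. Choose a thin Jordan neighborhood $D$ of it in $\U$, agreeing with $\U$ near the $\xi_j$, such that every proper tripod in $\overline D$ realizes the assignment. Approximate $\U$ and $D$ by square lattice domains $\Omega^\delta\supset D^\delta$. By (W2), the tripods centered at $u$ that stay in $D^\delta$ have $\mu$-weight at least $\Tri_{D^\delta}(e_1,e_2,e_3;u)$. By~\eqref{eq:Trilimit} and~\eqref{eq:subdomain}, this is at least $c\,\Tri(e_1,e_2,e_3;u)$. Staying in $\overline D$ is a closed condition, so Proposition~\ref{prop:tripod} gives the claim.

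For $n\ge4$, consider $\zeta_m$ together with the points assigned to the three faces around the vertex $m$. Assign all of them to one face of $T'$ adjacent to the leaf $n-1$, and keep the other assignments. By induction, this event has positive $\nu_{T'}$-mass. On it, all these points lie in $D$, and $R>0$. Now apply the case $n=3$ in $D$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:curves}}

Proposition~\ref{prop:pinned} and Lemma~\ref{lem:positive} give Theorem~\ref{thm:curves}(1).

Let $\phi$ be a bounded continuous function of trees of shape $T$. By Proposition~\ref{prop:pinned}, $\nu_{T,\bs u}^\delta(\phi)\to\nu_T(\bs\xi;\psi(\bs z))(\phi)$ along every sequence $\bs u\to\bs z$. Hence the limit is continuous in $\bs z$, and the convergence is uniform on compact sets of distinct points. In particular, $\LZ_T(\bs\xi;\cdot)$ is continuous.

Let $f$ be continuous, with compact support in the set of $m$-tuples of distinct points of $\U$. The $\nu_n^\delta$-integral, over trees of shape $T$, of $\phi$ times $f$ of the trifurcations equals
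\[
\sum_{\bs u}f(\psi^\delta(\bs u))\,\nu_{T,\bs u}^\delta(\phi)\prod_{i=1}^ma^\delta(u_i)|\psi'(u_i)|^2 .
\]
By Lemma~\ref{lem:average} and a change of variables, this converges to $\int f(\bs\zeta)\,\nu_T(\bs\xi;\bs\zeta)(\phi)\prod_i|\ud\zeta_i|^2$. By Proposition~\ref{prop:free}, $\nu_n^\delta\to\nu_n$, and $\nu_n$ is carried by trees whose trifurcations are distinct interior points. Therefore
\begin{equation}\label{eq:disintegration}
\nu_n=\sum_T\int_{\U^m}\nu_T(\bs\xi;\bs\zeta)\prod_{i=1}^m|\ud\zeta_i|^2 .
\end{equation}
This proves Theorem~\ref{thm:curves}(2). It also shows that the total mass of $\nu_n^\delta$ tends to $\LZ_n(\bs\xi)\in(0,\infty)$.

The ratio on the left of~\eqref{eq:local} equals $\prod_i|\psi'(u_i)|^2\,\nu_{T,\bs u}^\delta(1)/\nu_n^\delta(1)$, so~\eqref{eq:local} follows. For $n=3$, the proof of~\cite[Lemma~2.1]{DLW25} evaluates
\[
\int_{\operatorname{Im}w>0}\frac{(\operatorname{Im}w)^4}{|w(w-1)|^4}\,|\ud w|^2=\frac{3\pi}8 .
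\]
By M\"obius covariance, this gives $\LZ_3(\bs\xi)=3/(\pi^2|\xi_1-\xi_2||\xi_2-\xi_3||\xi_3-\xi_1|)$, and hence~\eqref{eq:p3}. Theorem~\ref{thm:local} is proved.

For Theorem~\ref{thm:curves}(3), fix $i$ and take a discrete multipod of shape $T$ with trifurcations $\bs u$. Condition on the limbs not incident to $u_i$, and on the far end edge of each of the three incident limbs. Let $D^\delta$ be the component containing $u_i$ of the complement of the former limbs. By (W1), the three incident limbs form a tripod in $D^\delta$ with trifurcation $u_i$, with law proportional to $\mu_{D^\delta}$. When the multipod converges to a proper tree, $D^\delta$ tends to a Jordan domain containing $\zeta_i$, and the three end edges tend to distinct boundary points. Proposition~\ref{prop:tripod} and~\eqref{eq:compose} identify the limiting conditional law as three-sided radial $\SLE_2$ in that domain. \qed

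\end{document}
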